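# Jet Drift to All Orders: An Exact Sum Rule and the Role of Event Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate "jet drift," the deflection of an energetic parton by a flowing quark-gluon plasma, without expanding in opacity, inverse energy, or gradients of the medium. The setting is Boltzmann transport of a massless parton with any locally isotropic collision kernel, including recoil and energy loss. The flow exerts a mean transverse force fixed exactly by $\hat q$, yet the mean accumulated azimuthal deflection is exactly zero. The mean deflection of a sample is therefore generated by the selection of that sample, and we derive an all-orders formula for it. The known leading-logarithmic result is the special case of a falling spectrum binned in final energy. For $\gamma+\mathrm{jet}$ events at fixed photon energy, the logarithm cancels in the sum over jet energies. For a class of elliptical geometries we obtain the event-plane dependence in closed form. Finally, we show that vacuum radiation can mimic the previously proposed correlation between acoplanarity and elliptic flow, and we construct a correlation from which this background cancels exactly.

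## I. INTRODUCTION

Jets cross the quark-gluon plasma while it expands, so jet tomography should be able to resolve the velocity of the plasma as well as its density [1]. Even moments of the jet distribution, such as the width of the $\gamma+\mathrm{jet}$ acoplanarity, receive large contributions from vacuum radiation. Odd moments require a preferred direction, which the flow can supply.

Sadofyev, Sievert and Vitev [2] computed these moments at first order in opacity and in $1/E$. Antiporda, Bahder, Rahman and Sievert [3] applied the calculation to $\gamma+\mathrm{jet}$ events and obtained the mean acoplanarity

$$
\langle\Delta\theta\rangle=3\int\frac{dt}{\lambda}\,\frac{u_\perp}{1-u_\parallel}\,\frac{\mu^2}{E^2}\ln\frac E\mu . \tag{1}
$$

Here $\lambda$ is the mean free path, $\mu$ the Debye mass, and $u_\parallel,u_\perp$ the flow velocity along and across the jet. They interpreted Eq. (1) as a bending of the mean trajectory toward an attractor along the flow. In a Gaussian fireball they found numerically that a quadrupole modulation survives event averaging, and they proposed to measure its correlation with elliptic flow.

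The theory has since been extended in several directions. Andres et al. [4] resummed the opacity series at first subeikonal order in homogeneous matter. Kuzmin et al. [5] added first-order gradients at first order in opacity. Both calculations use recoilless sources and hold the final parton energy fixed. Event-by-event simulations with a mean drift momentum predict enhanced $v_2$ and acoplanarity [6]. A covariant diffusion tensor containing energy-momentum correlations was introduced in Ref. [7]. Separately, density gradients are known to skew the distribution without shifting its mean [8], and path-length differences are known to produce left-right asymmetries [9].

In this paper we remove these expansions and the restriction to recoilless sources, within Boltzmann transport. Our main results are:

1. The mean accumulated deflection vanishes for every flow profile, Eq. (11), although the mean transverse force does not, Eq. (13).
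2. The drift of any selected sample is given by Eqs. (14)–(16). These contain Eq. (1) as a special case and show that it does not describe the bending of a trajectory.
3. The quadrupole modulation found in Ref. [3] has a closed form, Eq. (25).
4. A modified observable, Eq. (27), is free of a vacuum background that affects the original one.

The mathematical tools are classical. Lorentz transformations act conformally on the sphere of directions [10]. Conformal maps take planar Brownian motion to Brownian motion with a different clock, and conditioning a Markov process produces a drift [11]. To our knowledge these facts have not been applied to jet drift.

Section II derives the collision kinematics, the sum rule and the drift formula, and compares them with earlier work. Section III treats elliptical geometries and the new observable, and Sec. IV concludes. Appendix A follows the late-time evolution in a constant slab. Appendix B discusses nonequilibrium media and jets with several resolved partons.

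## II. JET DRIFT BEYOND THE OPACITY AND EIKONAL EXPANSIONS

### A. Framework and Exact Kinematics

As in Refs. [2–4], we follow the broadening of a single massless parton. We make two assumptions.

**(i) Local collisions.** The parton moves on straight lines between collisions. The differential collision rate $d\Gamma$ per unit laboratory time depends on its flavor and its state $X=(t,\vec x,p)$. The total rate is bounded, with an infrared regulator if necessary, and the medium has a finite lifetime.

**(ii) Local isotropy.** In the rest frame of the local four-velocity $U^\mu$, the rate is invariant under rotations about the parton direction.

The temperature and flow profiles are arbitrary. The assumptions cover the Gyulassy-Wang and Hard Thermal Loop kernels, scattering with recoil, and radiation treated as a local splitting, as in kinetic descriptions of a locally equilibrated plasma [12]. After a splitting, the daughter that we follow must be chosen by a rule respecting (ii), for example by following the quark.

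We write $p^\mu=E(\cosh\eta,\cos\theta,\sin\theta,\sinh\eta)$. Thus $\theta$ is the azimuth about the beam and $E$ is the transverse energy, which equals the energy at mid-rapidity. The corresponding flow components are

$$
\begin{aligned}
U_\tau&=U^0\cosh\eta-U^z\sinh\eta, & U_\parallel&=U^x\cos\theta+U^y\sin\theta,\\
U_\eta&=U^z\cosh\eta-U^0\sinh\eta, & U_\perp&=-U^x\sin\theta+U^y\cos\theta .
\end{aligned}\tag{2}
$$

Define the rest-frame energy $\omega$ and a complex flow parameter $v$ by

$$
\omega=p\cdot U=E(U_\tau-U_\parallel),\qquad v=v_\perp+iv_\eta=\frac{U_\perp+iU_\eta}{U_\tau-U_\parallel}. \tag{3}
$$

At mid-rapidity $v_\perp=u_\perp/(1-u_\parallel)$.

Represent the null vector $p$ by a spinor, $p^0+\vec p\cdot\vec\sigma=\xi\xi^\dagger$. Then $|\xi_1|^2=Ee^\eta$, $|\xi_2|^2=Ee^{-\eta}$ and $\xi_2\xi_1^*=Ee^{i\theta}$. Let $\tilde\xi$ represent $\tilde p=2\omega U-p$, which is the reversed momentum in the fluid rest frame.

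In that frame, with the polar axis along the parton, $\xi=\sqrt{2\omega}\,(1,0)$ and $\tilde\xi=\sqrt{2\omega}\,(0,1)$. A collision with outgoing energy $\omega'$, polar angle $\chi$ and azimuth $\varphi$ therefore gives

$$
\xi'=\sqrt y\,(\xi+\zeta\tilde\xi),\qquad y=\frac{\omega'}{\omega}\cos^2\frac\chi2,\qquad \zeta=e^{i\varphi}\tan\frac\chi2 . \tag{4}
$$

Lorentz transformations act linearly on spinors, so Eq. (4) also holds in the laboratory. There the ratios $a_j=\tilde\xi_j/\xi_j$ follow from the components of $\tilde p$:

$$
|a_{1,2}|^2=\frac{2\omega}{E}(U_\tau\pm U_\eta)-1,\qquad a_2a_1^*=\frac{2\omega}{E}(U_\parallel+iU_\perp)-1 . \tag{5}
$$

Combining these gives

$$
|a_2-a_1|^2=\frac{4\omega^2}{E^2},\qquad (a_1+a_2)(a_2-a_1)^*=-\frac{4i\omega}{E}(U_\perp-iU_\eta), \tag{6}
$$

so that $(a_1+a_2)/(a_2-a_1)=-iv^*$.

Now set $s=-i(a_2-a_1)\zeta$. Equation (4) becomes $\xi_1'=\sqrt y\,A_-\xi_1$ and $\xi_2'=\sqrt y\,A_+\xi_2$, and the changes in direction and energy are

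$$
e^{i\delta\theta-\delta\eta}=\frac{A_+}{A_-},\qquad \frac{E'}{E}=y\,|A_+A_-|,\qquad A_\pm=1+\tfrac12(v^*\pm i)\,s . \tag{7}
$$

These relations are exact. Here $|s|=(2\omega/E)\tan(\chi/2)$, and assumption (ii) says that **the phase of $s$ is uniformly distributed at fixed $y$ and $|s|$**. With $v\cdot s\equiv\mathrm{Re}(v^*s)$, their small-angle form is

$$
\delta\theta+i\delta\eta=s-\tfrac12v^*s^2+\mathcal O(|s|^3),\qquad \ln\frac{E'}{E}=\ln y+v\cdot s+\mathcal O(|s|^2). \tag{8}
$$

The invariant momentum transfer is $Q^2=2p\cdot p'=4\omega\omega'\sin^2(\chi/2)$. We use it to define the broadening rate:

$$
Q^2=yE^2|s|^2,\qquad \hat q\equiv\int d\Gamma\,Q^2=\frac{\omega}{p^0}\,\hat q_0 . \tag{9}
$$

Here $\hat q_0$ is the rest-frame value. The factor $\omega/p^0$ converts rest-frame time to laboratory time along the trajectory [13].

### B. A Sum Rule for the Mean Deflection

Equation (7) fixes $\delta\theta$ modulo $2\pi$. We choose the branch obtained by opening the scattering angle continuously from $0$ to $\chi$. Each $A_\pm$ then moves along a straight segment starting at $1$, so

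$$
\delta\theta=\mathrm{Arg}\,A_+-\mathrm{Arg}\,A_- , \tag{10}
$$

with principal values. Let $\Theta=\sum_j\delta\theta_j$ be the deflection accumulated over all collisions. It equals the medium-induced acoplanarity unless the parton has turned through more than $\pi$.

Each term in Eq. (10) has the form $\mathrm{Arg}(1+z)$, with $z$ uniformly distributed on a circle centered at the origin. This function is odd under $z\to z^*$, so its average vanishes for every radius. Hence $\int d\Gamma\,\delta\theta=0$ in every state $X$.

The increments are bounded and the mean number of collisions is finite. We may therefore sum over collisions to obtain

$$
\boxed{\ \langle\Theta\rangle=\Big\langle\int dt\int d\Gamma\,\delta\theta\Big\rangle=0\ } \tag{11}
$$

The brackets average over the full stochastic trajectory. Equation (11) holds separately for every initial momentum, production point and medium history, at any opacity and energy.

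More follows when all collisions are forward, in the sense that $|s|(1+|v|)\le1$. The increment of $w=\theta+i\eta$ is then analytic in $s$. By the mean-value property, each collision preserves the average of every polynomial in $w$. In particular, the total rapidity change obeys $\langle\Delta\eta^2\rangle=\langle\Theta^2\rangle$ and $\langle\Theta\,\Delta\eta\rangle=0$.

The flow nevertheless transfers momentum. From Eq. (7),

$$
\frac{p'^x+ip'^y}{p^x+ip^y}=yA_+A_-^*=y\Big[1+v\cdot s+i\,\mathrm{Re}\,s+\tfrac14\big(|v|^2-1+2iv_\perp\big)|s|^2\Big]. \tag{12}
$$

The imaginary part is the azimuthal momentum transfer divided by $E$. Averaging over the phase of $s$ and using Eq. (9), we obtain the exact mean force perpendicular to the instantaneous direction:

$$
f_\perp=\frac{v_\perp\,\hat q}{2E}. \tag{13}
$$

Equations (11) and (13) are compatible because the kick is correlated with the energy. By Eq. (8), a kick along the flow raises $E'$ and a kick against it lowers $E'$. Forming the angle $p_\perp'/E'$ thus reduces the first and enhances the second, which cancels the mean force.

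### C. The Drift of a Selected Sample

A measurement weights each event by a bounded function $F$ of the final state. This weight may represent an energy bin, a threshold, or an angular acceptance. We follow $\theta$ continuously, so discarding histories with $|\Theta|>\pi$ also counts as a selection.

Let $h(X)=\langle F\,|\,X\rangle$. For a cut, this is the probability that a parton now in state $X$ will be accepted. By the Markov property, $\langle F\,\delta\theta_j\rangle=\langle h(X_j')\,\delta\theta_j\rangle$, where $X_j'$ is the state just after collision $j$. Summing over $j$ gives the exact result

$$
\boxed{\ \langle F\,\Theta\rangle=\Big\langle\int dt\int d\Gamma\,\big[h(t,\vec x,p')-h(t,\vec x,yp)\big]\,\delta\theta\Big\rangle\ } \tag{14}
$$

The subtracted term is independent of the phase of $s$, so it contributes nothing, by the argument of Sec. II B.

To put Eq. (14) in differential form, suppose that $|v|$, $h$, and the first three derivatives of $h$ in $(\ln E,\theta,\eta)$ are bounded. Expand in $s$ at fixed $y$. By Eq. (8), the quadratic term of the integrand is

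$$
\big[(v\cdot s)\,E\partial_Eh+(\mathrm{Re}\,s)\,\partial_\theta h+(\mathrm{Im}\,s)\,\partial_\eta h\big]\,\mathrm{Re}\,s .
$$

The cubic terms are odd in $s$ and average to zero. Therefore

$$
\langle F\,\Theta\rangle=\frac12\Big\langle\int dt\int d\Gamma\,|s|^2\,(Dh)(t,\vec x,yp)\Big\rangle+\mathcal R,\qquad D=\partial_\theta+v_\perp E\partial_E . \tag{15}
$$

The remainder satisfies $|\mathcal R|\le C\,\langle\int dt\int d\Gamma\,|s|^4\rangle$, where $C$ depends only on the assumed bounds. For forward collisions this is Taylor's theorem. For the others $|s|$ is bounded below, so both the exact integrand and its quadratic term are bounded by a constant times $|s|^4$. No expansion in the number of collisions has been made.

Since $\partial_\theta\omega=-EU_\perp$, Eq. (3) gives $D\omega=0$. The drift thus measures how the acceptance probability changes when the parton is rotated at fixed energy in the fluid frame.

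Equation (15) simplifies if the deflecting collisions have $y=1+\mathcal O(|s|^2)$, as for recoilless sources. Collinear energy loss of any strength may act in addition. Writing $\langle\,\cdot\,\rangle_F=\langle F\,\cdot\,\rangle/\langle F\rangle$ for a nonnegative weight, and omitting a remainder of the same order, we find

$$
\langle\Theta\rangle_F=\Big\langle\int dt\,\frac{\hat q}{2E^2}\Big(v_\perp\frac{\partial\ln h}{\partial\ln E}+\frac{\partial\ln h}{\partial\theta}\Big)\Big\rangle_F . \tag{16}
$$

The first term is the flow-induced drift. It points along the flow if the selection favors energy gain, and against the flow if the selection favors energy loss. In this respect it resembles the Compton-Getting anisotropy of cosmic rays [14]. The second term includes the path-length bias, since partons deflected toward a shorter exit path pass an energy cut more often.

### D. Comparison with the Opacity Expansion

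Consider one small-angle Gyulassy-Wang collision, for which

$$
d\Gamma=\frac{E^2d^2s}{\lambda}\,\hat\sigma(E^2|s|^2),\qquad \hat\sigma(Q^2)=\frac{\mu^2}{\pi(Q^2+\mu^2)^2}.
$$

Put $\vartheta=\delta\theta+i\delta\eta$. To first subeikonal order, Eq. (8) gives $|s|^2=|\vartheta|^2(1+v\cdot\vartheta)$, $d^2s=(1+2v\cdot\vartheta)\,d^2\vartheta$ and $E'=E(1+v\cdot\vartheta)$. At fixed *initial* energy,

$$
\frac{dN^{(1)}}{d^2\vartheta}=\int\frac{dt}{\lambda}\,E^2(1+2v\cdot\vartheta)\,\hat\sigma\big(E^2|\vartheta|^2(1+v\cdot\vartheta)\big). \tag{17}
$$

Now fold this with an initial spectrum $E\,dN/dE=\bar N_0(E)$ and fix the *final* energy. At fixed $\vartheta$ we have $d\ln E=d\ln E'$, and $E^2(1+2v\cdot\vartheta)=E'^2$. With $p_T=E'\vartheta$,

$$
E'\frac{dN^{(1)}}{dE'\,d^2p_T}=\int\frac{dt}{\lambda}\,\bar N_0(E'-v\cdot p_T)\;\hat\sigma\Big(|p_T|^2\Big[1-\frac{v\cdot p_T}{E'}\Big]\Big). \tag{18}
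$$

Expanded to first order, this is the distribution derived diagrammatically in Ref. [2] and used in Ref. [3]. Its first moment agrees with Eq. (35) of Ref. [5] in homogeneous matter.

We can also recover Eq. (1) directly from Eq. (15). With the cutoff $Q^2<E\mu$, one has $\hat q\simeq(\mu^2/\lambda)\ln(E/\mu)$. At lowest order $h=F(E)$, so

$$
\langle F\Theta\rangle=\int d\ln E\;\bar N_0\,\frac{dF}{d\ln E}\int dt\,\frac{v_\perp\hat q}{2E^2}.
$$

Integrating by parts gives the drift in a bin of final energy $E$, to leading-logarithmic accuracy:

$$
\langle\Theta\rangle_E=\frac{\nu+2}{2}\int dt\,\frac{v_\perp\hat q}{E^2},\qquad \nu=-\frac{d\ln\bar N_0}{d\ln E}. \tag{19}
$$

For $\nu=4$ this is Eq. (1). That equation therefore describes jets binned in final energy, with the photon energy summed over.

It does not apply at fixed photon energy. Reference [3] uses the slope $\nu=4$ in a distribution proportional to $\delta(E-E_\gamma)$, whereas the derivative must act on the spectrum actually selected. For a spectrum peaked near $E_\gamma$, Eq. (19) changes sign at the maximum of $\bar N_0/E^2$. The bins then sum to zero, as Eq. (11) requires.

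A nonlogarithmic term remains if a laboratory cut intersects the Coulomb tail. Write the cut as $|s|(1+\kappa\,v\cdot s)<\delta$, with $\mu/E\ll\delta\ll1$. A cut on $|\vartheta|$, $Q$ or $|p_T|$ corresponds to $\kappa=-\tfrac12$, $0$ or $+\tfrac12$, respectively.

The disc $|s|<\delta$ contributes no mean deflection. The accepted region differs from it by a strip of signed thickness $-\kappa\delta\,v\cdot s$. Integrating $\mathrm{Re}\,s$ over this strip gives, per unit time,

$$
-\kappa\pi v_\perp\,\frac{\delta^4E^2\hat\sigma(E^2\delta^2)}{\lambda}\simeq-\kappa\,\frac{v_\perp\mu^2}{\lambda E^2}.
$$

The results at first order in opacity are collected below, in units of $\int dt\,v_\perp\mu^2/(\lambda E^2)$.

| Sample | Mean deflection |
|---|---|
| Fixed final energy, $\bar N_0\propto E^{-4}$ | $3\ln(E/\mu)$ |
| Fixed initial energy, weight $E'^{\,n}$ | $\tfrac n2\ln(E/\mu)$ |
| Fixed initial energy, cut on the angle | $+\tfrac12$ |
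| Fixed initial energy, no cut or a cut on $Q$ | $0$ |
| Fixed initial energy, cut on $p_T$ | $-\tfrac12$ |

Take the slab parameters of Ref. [3], $L/\lambda=4$, $u=0.7$ and $\mu=1$ GeV, with $E=50$ GeV. Equation (1) then peaks at $1.05^\circ$. At fixed photon energy with only an angular cut, the peak is $0.045^\circ$.

A vanishing mean does not make the distribution symmetric. For $-4<k<0$, Eq. (17) gives the odd moments at fixed initial energy:

$$
\langle\delta\theta\,|\vartheta|^k\rangle=I_\gamma(k)\int\frac{dt}{\lambda}\,v_\perp\Big(\frac\mu E\Big)^{k+2},\qquad I_\gamma(k)=\int_0^\infty\frac{z^{1+k/2}\,dz}{(1+z)^3}=\frac\pi8\,k(k+2)\csc\frac{\pi k}{2}. \tag{20}
$$

These moments weight the core of the distribution, which is displaced along the flow.

## III. COUPLING TO ELLIPTIC FLOW

### A. Geometry Coupling in Closed Form

At mid-rapidity, Eqs. (3) and (9) give $v_\perp\hat q=\hat q_0U_\perp$. The factor $1/(1-u_\parallel)$ cancels against the direction dependence of the collision rate. We take $\hat q_0$ to be independent of energy, as appropriate at leading-logarithmic accuracy. At lowest order in the broadening and without energy loss, the flow term is then governed by

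$$
\mathcal D(\theta)=\int d^2x_0\,\rho(\vec x_0)\int_0^\infty dt\;\hat q_0U_\perp\big|_{(t,\ \vec x_0+t\hat n)} . \tag{21}
$$

Here $\rho$ is the normalized production density and $\hat n=(\cos\theta,\sin\theta)$. We also write $\hat e_\perp=(-\sin\theta,\cos\theta)$.

Let $M=\mathrm{diag}(\sigma_x^{-2},\sigma_y^{-2})$ and $r^2=\vec x\cdot M\vec x$. The eccentricity is $\varepsilon_2=(\sigma_y^2-\sigma_x^2)/(\sigma_y^2+\sigma_x^2)\ge0$. We consider any medium with

$$
\rho=\rho(r)\ \text{nonincreasing},\qquad \hat q_0\vec U=c(t,r)\,M\vec x,\qquad c\ge0 , \tag{22}
$$

where $c$ decays rapidly at large $r$. This describes outward flow normal to a family of similar ellipses, with arbitrary radial and time dependence. Equivalently, $\hat q_0\vec U=-\vec\nabla\Psi$, with $\Psi(t,r)=\int_r^\infty c(t,r')\,r'dr'$.

Introduce the oblique reflection

$$
R\vec x=2\hat n\,\frac{\hat n\cdot M\vec x}{\hat n\cdot M\hat n}-\vec x .
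$$

It fixes $\hat n$ and preserves areas, $r$, and $\hat n\cdot M\vec x$. It therefore pairs parallel trajectories of equal weight. The average of $\hat e_\perp\cdot M\vec x$ over such a pair is $\alpha(\theta)\,\hat n\cdot M\vec x$, where

$$
\alpha(\theta)=\frac{\hat e_\perp\cdot M\hat n}{\hat n\cdot M\hat n}=-\frac{\varepsilon_2\sin2\theta}{1+\varepsilon_2\cos2\theta}. \tag{23}
$$

It follows that

$$
\mathcal D(\theta)=\alpha(\theta)\int d^2x_0\,\rho\int_0^\infty dt\;\hat q_0U_\parallel . \tag{24}
$$

The remaining integral is nonnegative. At time $t$, its spatial part equals $-\partial_l\int d^2x_0\,\rho(\vec x_0)\Psi(t,\vec x_0+l\hat n)$, evaluated at $l=t$. Both $\rho$ and $\Psi$ are positive superpositions of indicator functions of similar ellipses. These become discs after rescaling the axes, and the overlap of two discs cannot grow as their centers separate. Thus $\mathcal D(\theta)\sin2\theta\le0$ for the whole class (22).

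For a static profile the time integral in Eq. (24) is simply $\Psi(\vec x_0)$. Set $\bar\Psi=\int d^2x\,\rho\Psi$ and $\beta=(\sigma_y-\sigma_x)/(\sigma_y+\sigma_x)$. Since $\varepsilon_2=2\beta/(1+\beta^2)$, we have $\alpha=\partial_\theta\ln|1+\beta e^{2i\theta}|$, and so

$$
\boxed{\ \mathcal D(\theta)=-\bar\Psi\,\frac{\varepsilon_2\sin2\theta}{1+\varepsilon_2\cos2\theta}=2\bar\Psi\sum_{m\ge1}(-\beta)^m\sin2m\theta\ } \tag{25}
$$

The angular shape is independent of the radial profiles, and successive even harmonics are in the ratio $-\beta$. Fourth and sixth harmonics therefore grow with eccentricity, as was seen numerically in Ref. [3].

The Gaussian model of that paper has $T\propto e^{-r^2/2}$, $\rho\propto T^6$ and $\vec u=u_0\sqrt{\sigma_x\sigma_y}\,e^{-r^2/2}M\vec x$. With $\hat q_0\propto T^3$, it belongs to the class (22) at first order in $u_0$, and

$$
\bar\Psi=\tfrac{3}{20}\,\hat q_0(0)\,u_0\sqrt{\sigma_x\sigma_y}.
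$$

The same reflection also applies to the full integrand $T^{k+3}u_\perp/(1-u_\parallel)$ used there, because it preserves $T$ and $u_\parallel$. The coefficient of $\alpha(\theta)$ is again positive, since $u_\parallel/(1-u_\parallel)\ge u_\parallel$ and $T^{k+3}\vec u$ has the form (22). This proves the sign pattern found there after averaging over production points.

### B. Event-by-Event Correlations and the Vacuum Background

Vacuum radiation gives the pair an initial acoplanarity $\Theta_0$, so the measured angle is $\Delta\theta=\Theta_0+\Theta$. Let $\theta_\gamma$ be the direction opposite to the photon, $\theta_J=\theta_\gamma+\Delta\theta$ the final jet direction, and $\psi_2$ the event plane.

We assume that the hard process factorizes from the medium and is invariant under reflections in planes containing the beam. Then $\Theta_0$ is symmetrically distributed at fixed photon energy, initial parton momentum, and in-medium history.

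The correlation proposed in Ref. [3] measures the harmonic of the transverse momentum $E_J\sin\Delta\theta$ relative to $\theta_\gamma-\psi_2$. Consider a medium at rest that quenches jets without deflecting them, so that $\Theta=0$. Let $F$ contain the energy weight and cuts. Substituting $\theta_\gamma=\theta_J-\Theta_0$ and dropping the term odd in $\Theta_0$ gives

$$
\begin{aligned}
\langle F\sin\Delta\theta\,\sin2(\theta_\gamma-\psi_2)\rangle
&=-\langle F\sin\Theta_0\sin2\Theta_0\,\cos2(\theta_J-\psi_2)\rangle\\
&\simeq-2\langle\Theta_0^2\rangle\,v_2^{\rm jet}\,\langle F\rangle .
\end{aligned}\tag{26}
$$

The second line assumes that $\Theta_0$ is small and uncorrelated with the energy, and $v_2^{\rm jet}$ is the anisotropy of the weighted jet sample. For $v_2^{\rm jet}>0$, this background has the same harmonic and sign as Eq. (25). It is not suppressed by $\hat qL/E^2$.

The background disappears if the harmonic is measured with the **jet** direction. With $x=E_J/E_\gamma$ and any weight $f(x)$, define

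$$
K[f]\equiv\langle f(x)\sin\Delta\theta\,\sin2(\theta_J-\psi_2)\rangle=\langle f(x)\cos\Theta_0\,\sin\Theta\,\sin2(\theta_J-\psi_2)\rangle . \tag{27}
$$

The second equality is exact, because the term containing $\sin\Theta_0\cos\Theta$ is odd in $\Theta_0$. Hence $K$ vanishes whenever the medium does not deflect the parton, for any energy loss and any $v_2^{\rm jet}$. The cancellation survives if events are weighted by their soft-particle $v_2$.

We now evaluate $K$ for recoilless scattering, the case treated in Ref. [3], at lowest order in $\hat qL/E^2$. In Eq. (15) we may then use $h=f(x)\cos\Theta_0\,\sin2(\theta-\psi_2)$, which gives

$$
\begin{aligned}
2E_\gamma^2K[f]={}&\Big\langle\frac{f'(x)}{x}\cos\Theta_0\Big\rangle\,\big\langle\mathcal D\,\sin2(\theta-\psi_2)\big\rangle\\
&+2\Big\langle\frac{f(x)}{x^2}\cos\Theta_0\Big\rangle\,\Big\langle\cos2(\theta-\psi_2)\int dt\,\hat q\Big\rangle .
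\end{aligned}\tag{28}
$$

The second term comes from the ordinary angular modulation of the broadening. At this order $\Theta_0$ can be replaced by $\Delta\theta$ in both prefactors, so both are measurable. We can therefore remove the second term by choosing $f$ such that $\langle x^{-2}f\cos\Delta\theta\rangle=0$. One choice is $f=x^2(\ln x-c_0)$, smoothly restricted to the acceptance, with $c_0$ fixed by this condition.

Provided the first prefactor is nonzero, we obtain

$$
\boxed{\ \frac{2E_\gamma^2\,K[f]}{\langle x^{-1}f'(x)\cos\Delta\theta\rangle}=\Big\langle\sin2(\theta-\psi_2)\int dt\,\hat q_0U_\perp\Big\rangle=-\langle\beta\,\bar\Psi\rangle\ } \tag{29}
$$

The first equality holds for any geometry, and the second for events described by Eq. (25). The left side is built from measured quantities and requires no model of the vacuum radiation.

Energy loss adds a contribution that this choice does not remove. Suppose the loss is deterministic, and let $\Lambda(X)$ be the decrease of $\ln E$ along the remaining straight path. At lowest order in the broadening, $h=F(\ln E-\Lambda,\theta)$, so

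$$
Dh=(v_\perp-D\Lambda)\,\frac{\partial F}{\partial\ln E}+\frac{\partial F}{\partial\theta}. \tag{30}
$$

For every such weight, the flow enters in the combination $v_\perp-D\Lambda$. Extracting the velocity from a quenched sample therefore requires independent information on the path-length dependence of energy loss.

## IV. CONCLUSIONS

We have determined the drift of a massless parton for arbitrary opacity, flow profile and locally isotropic collision kernel. The flow exerts the mean force $v_\perp\hat q/2E$, but the accompanying energy exchange makes the mean accumulated deflection vanish. The deflection of a selected sample is fixed by how its acceptance probability responds to a collision. Equation (1) is one instance of this relation. At fixed photon energy, the characteristic signal is instead a drift that changes sign with the jet energy.

This distinction matters for simulations. Reading Eq. (1) as a force gives six times the value in Eq. (13) and omits the energy exchange that cancels the deflection. A simulation that samples the initial spectrum and uses the kinematics (7) generates Eq. (19) automatically. Predictions based on a deterministic drift should be re-examined with this in mind, and Eq. (11) provides an exact test for transport codes.

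Our exact statements hold within assumptions (i) and (ii). They do not include parton masses, mean-field forces, anisotropic screening, or interference extending across regions of different flow. The closed forms (25) and (29) further use the stated geometry and lowest-order approximations. We have not estimated the experimental reach of $K[f]$, which will require a hydrodynamic background and a full parton shower.

## APPENDIX A: LATE-TIME EVOLUTION IN A CONSTANT SLAB

A parton that stays in a moving fluid must eventually be carried along with it. To see how this happens without a mean deflection, take uniform flow and many soft elastic collisions, so that $\omega$ is conserved.

In the rest frame the direction diffuses with generator $(\hat q_0/4\omega^2)\nabla^2_{S^2}$. Equation (8) and $|s|\simeq\omega\chi/E$ show that the metric on this sphere is $(E/\omega)^2(d\theta^2+d\eta^2)$. In two dimensions this implies $\nabla^2_{S^2}=(\omega/E)^2(\partial_\theta^2+\partial_\eta^2)$.

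Converting to laboratory time, the density $N=dN/d\theta\,d\eta$ at fixed $\omega$ obeys

$$
\partial_tN=(\partial_\theta^2+\partial_\eta^2)\Big[\frac{\hat q}{4E^2}\,N\Big]. \tag{A1}
$$

There is no drift term. The stationary solution is $N\propto E^2/\hat q$. Using Eq. (9) and $d\Omega=d\theta\,d\eta/\cosh^2\eta$, it becomes

$$
\frac{dN}{d\Omega}\propto(p^0)^3\propto\frac{1}{(1-\vec u\cdot\hat p)^3}. \tag{A2}
$$

This is a boosted isotropic distribution, with mean velocity $\vec u$. Partons accumulate along the flow because their angular diffusion is slowest there. The late-time state has finite width, in contrast to the point attractor of Ref. [3]. By this stage $\Theta$ has spread over many turns, so its vanishing mean is consistent with a peak in $\theta$ modulo $2\pi$.

## APPENDIX B: MODEL (IN)DEPENDENCE OF THE SUM RULE

**Nonequilibrium media.** The proof of Eq. (11) does not require every collision at a given point to have the same $U$. Consider unpolarized two-body scattering on a target of momentum $k$, with a Lorentz-invariant cross section and classical statistics. The outgoing azimuth is uniform in the center-of-mass frame, so Sec. II B applies with $U\propto p+k$. Integrating over $k$ shows that the sum rule holds for an arbitrary target distribution, however far from equilibrium.

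**Resolved jets.** The sum rule concerns one parton and need not hold for the axis of several. Consider nearly collinear partons with energy fractions $z_i$, scattering independently and at small angles on recoilless sources. Define $\theta_J$ by their total momentum, and assume that none leaves the jet.

We neglect corrections of the order of the opening angle. By Eq. (12), a collision of parton $i$ gives

$$
\delta\theta_J=\mathrm{Im}\ln\big[1+z_i(yA_+A_-^*-1)\big]=z_i\Big(\mathrm{Re}\,s+\tfrac12v_\perp|s|^2\Big)-z_i^2\,(v\cdot s)\,\mathrm{Re}\,s+\mathcal O(|s|^3).
$$

Its phase average is $\tfrac12z_i(1-z_i)v_\perp|s|^2$. Using $|s|^2\simeq Q^2/(z_iE_J)^2$ and summing over partons,

$$
\frac{d\langle\theta_J\rangle}{dt}=\frac{v_\perp}{2E_J^2}\sum_i\hat q_i\,\frac{1-z_i}{z_i}. \tag{B1}
$$

This vanishes for a single parton. Otherwise it points along the flow and is dominated by the softest constituents. That the flow displaces the soft part of a jet is a familiar idea [1, 15]. Equation (B1) gives the resulting motion of the jet axis in this limit, and shows that an unselected sample can drift once the medium resolves its substructure.
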